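\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Uu}{{\mathcal U}}
\newcommand{\Ww}{{\mathcal W}}
\newcommand{\In}{{\rm In}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Dim}{{\it Proof.\ }}
\newcommand{\cvd}{\hfill$\Box$\medskip}

\title[Pseudo-Anosov flows and non ambiguous transits]{Pseudo-Anosov flows as branched triangulations up to non ambiguous transits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a calculus with finitely many local moves for the transitive pseudo-Anosov flows on closed oriented $3$-manifolds. Its objects are the branched ideal triangulations of link exteriors that admit a positive solution of one linear equation per edge and satisfy one condition along each meridian. For a fixed link, their classes under the non ambiguous $2\leftrightarrow 3$ and $0\leftrightarrow 2$ transits of Baseilhac and Benedetti correspond bijectively to the isotopy classes of flows for which the link is a union of closed orbits, including the singular ones. Perfect fits are allowed. A bubble move along an annulus made of two triangles, or a M\"obius band made of one, removes the dependence on the link. When the invariant foliations are orientable, the underlying taut structure already determines the flow.
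\end{abstract}

\maketitle

\section{Introduction}

Our subject is the geometric meaning of decorated ideal triangulations. A {\it branching} of an ideal triangulation orients the edges so as to order the vertices $0,1,2,3$ of each tetrahedron. Benedetti \cite{Be} compares three equivalence relations on branched triangulations of a compact $3$-manifold, generated by smaller and smaller families of $2\leftrightarrow 3$ and $0\leftrightarrow 2$ moves. With all the moves there is a single class. The classes for the {\it sliding} moves are the homotopy classes of concave traversing flows \cite{BP, Be}. The finest relation is generated by the {\it non ambiguous} transits. Baseilhac and Benedetti \cite{NA} introduced them because the reduced quantum state sums are invariant under them, and looked for the intrinsic content of the resulting classes. Partial invariants are given in \cite{NA, Be}.

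We show that the transitive pseudo-Anosov flows are exactly an explicit family of such classes. This gives an analogue for these flows of the theorems of Pachner, Matveev and Piergallini.

Throughout, $Y$ is a closed connected oriented $3$-manifold, $\Gamma\subset Y$ is a non empty link, $M$ is its exterior and $G=\pi_1(M)$. Ideal triangulations $T$ of $M$ are taken up to isotopy, and $\tilde T$ is the lift to the universal cover. Anosov flows count as pseudo-Anosov flows. Orbit equivalences preserve the direction of the orbits.

\smallskip

{\bf Flow triangulations.} In order to include non orientable foliations we allow {\it twisted} branchings. These are branchings of $\tilde T$, taken up to total inversion, which each element of $G$ preserves or totally inverts. In a face $012$, the edge $02$ is {\it long}, the edges $01$ and $12$ are {\it short}, and $1$ is the {\it middle} vertex. These notions descend to $T$. A system of {\it weights} assigns a number $\ell(t)>0$ to every face $t$ so that, for every edge $e$, counting with multiplicity,
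\begin{equation}\label{weights}
\sum_{e\ {\rm short\ in}\ t}\ell(t)\ =\ 2\sum_{e\ {\rm long\ in}\ t}\ell(t).
\end{equation}

Truncating the tetrahedra gives a triangulation $\partial T$ of $\partial M$. Its triangles at the vertices $1$ and $2$ have two sides lying in faces for which that vertex is the middle one. Joining these sides gives the {\it tangency curve} $X\subset\partial M$ of \cite{Be}. Give the angle $\pi$ to the edges $02$ and $13$ of each tetrahedron and the angle $0$ to the others. If weights exist, these angles add up to $2\pi$ around each edge (Lemma \ref{taut}). They then smooth the edges of $\partial T$ into a train track, which defines up to homotopy a line field on $\partial M$ transverse to $X$.

\begin{defi}\label{flowtri}{\rm A {\it flow triangulation} of $(Y,\Gamma)$ is an ideal triangulation of $M$ with a twisted branching, such that:
\begin{enumerate}
\item it admits a system of weights;
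\item each meridian has geometric intersection number $p\geq 2$ with $X$, and along it the line field turns by $\pm p\pi$ with respect to a linear field on the torus.
\end{enumerate}}
\end{defi}

The first condition is a linear program and the second is a count on $\partial T$.

\smallskip

{\bf The ideal equivalence.} Let $\Ff(Y,\Gamma)$ be the set of transitive pseudo-Anosov flows on $Y$ for which $\Gamma$ is a union of closed orbits containing all the singular ones. They are taken up to orbit equivalences isotopic to the identity of $(Y,\Gamma)$.

\begin{teo}\label{ideal}
Every flow triangulation of $(Y,\Gamma)$ determines an element of $\Ff(Y,\Gamma)$, and every element is obtained. Two flow triangulations determine the same element if and only if they are connected by non ambiguous transits. The transits can then be chosen to pass through flow triangulations only.
\end{teo}

The dual spine of a flow triangulation carries the unstable foliation, the edges are stable segments, and the maw foliation of \cite{Be} becomes the flow. The integer $p$ is the number of prongs.

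\smallskip

{\bf The completed equivalence.} Consider in $\tilde T$ a strip of faces
$$(a_i,a_{i+1},b_i),\qquad (a_{i+1},b_{i+1},b_i),\qquad i\in\Z,$$
with the vertices in the order shown. Suppose that it covers an annulus in $T$ with two distinct faces and two distinct interior edges, or a M\"obius band with one face. We call the image a {\it band}. Ungluing $T$ along a band leaves a cavity bounded by a torus with four or two triangles. The {\it band move} fills the cavity with the cone over this torus. The new vertex $v$ is ordered by $a_i<v<b_j$, and the core of the band is added to $\Gamma$. This $0\to 4$ or $0\to 2$ move is the analogue of the bubble move, which cones off the double of one triangle.

\begin{teo}\label{completed}
Every transitive pseudo-Anosov flow on $Y$ is determined by a flow triangulation of some $(Y,\Gamma)$. Two flow triangulations, of possibly different links, determine flows that are orbit equivalent by a homeomorphism isotopic to the identity if and only if they are connected, through flow triangulations, by isotopies, non ambiguous transits, band moves and their inverses.
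\end{teo}

Let us compare these results with earlier work.
\begin{enumerate}
\item Agol and Gu\'eritaud associate a canonical veering triangulation to a flow with no perfect fits relative to $\Gamma$ (see \cite{Ag, LMT}). The converse construction is in \cite{AT, SS}. Every transitive flow has such links $\Gamma$ \cite{Ts}, but in general no preferred one. Parlak and Segerman \cite{PS} give an algorithm for drilling further orbits. We borrow from this theory the use of rectangles in the drilled orbit space. By giving up canonicity, we can use every link, and drilling becomes a move of bounded size.

\item The spine dual to a flow triangulation is a dynamic branched surface in the sense of Christy \cite{Ch} and Mosher \cite{Mo}. The passage from such surfaces to attractors and flows, used in Section \ref{model}, goes back to them.

\item Complete invariants of pseudo-Anosov flows are known, in terms of free homotopy classes of orbits \cite{BFM} and of geometric types of Markovian families \cite{Ia}. To our knowledge, no finite set of local moves relating all the presentations of a flow was known.
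\end{enumerate}

\smallskip

{\bf On taut structures.} An untwisted branching $b$ induces a {\it pre-branching} $\omega_b$, that is, a coorientation of the faces with two incoming and two outgoing faces in each tetrahedron. For a flow triangulation, $(T,\omega_b)$ is taut in the sense of Lackenby \cite{La}. The non ambiguous classes of taut triangulations are the {\it taut structures} of \cite{NA}.

\begin{teo}\label{tautthm}
Let $(T,b)$ be an untwisted flow triangulation. Every representative of the taut structure of $(T,\omega_b)$ is induced by exactly one branching. Hence the flows in $\Ff(Y,\Gamma)$ with transversely oriented unstable foliation inject into the set of taut structures of $M$.
\end{teo}

In particular, the reduced invariants of \cite{NA} are invariants of such drilled flows. The theorem also limits what can be expected from the holographic approach of \cite{NA}, which studies a structure through its trace on $\partial M$.

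\begin{cor}\label{holo}
There is a manifold $M$ bounded by one torus with infinitely many taut structures that induce the same structure on $\partial M$ and are all equivalent under arbitrary pre-branched transits.
\end{cor}

We do not treat non transitive flows, and we do not classify the non ambiguous classes that contain no flow triangulation.

\section{Generalities on transits and flows}

\subsection{Non ambiguous transits as flips}
A pre-branched tetrahedron is a flip of a cooriented quadrilateral, from its two incoming faces to its two outgoing faces. The pre-branching $\omega_b$ coorients each face according to its orientation $012$. So a branched tetrahedron is a flip of the quadrilateral $0123$ between the diagonals $02$ and $13$.

A positive move on a pre-branched triangulation is {\it non ambiguous} if the pre-branching extends across it in exactly one way. A branched move is non ambiguous if the induced pre-branched move is. As in \cite{Be}, a $0\to 2$ move means a lune move on the dual spine.

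\begin{lem}\label{flips}
(1) A positive non ambiguous transit either replaces two consecutive flips of a pentagon by the other three, or inserts a flip of a quadrilateral followed by its inverse.

(2) The branchings inducing the pre-branchings on the two sides of such a transit correspond bijectively. On the polygon, each is given by a linear order of the vertices compatible with the cyclic order.
\end{lem}

\Dim (1) Let the face $t$ go out of $\tau_1$ and into $\tau_2$. Let $\alpha$ be the edge it shares with the other outgoing face of $\tau_1$, and $\beta$ the edge it shares with the other incoming face of $\tau_2$. The $2\to 3$ move creates one tetrahedron for each edge of $t$. If $\alpha=\beta$, each of them has one incoming and one outgoing outer face, and there are two extensions. If $\alpha\neq\beta$, one of them has two outgoing outer faces, and the extension is forced. This is the pentagon relation. Similarly, a $0\to 2$ move is forced exactly when its two triangles are coherently cooriented.

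(2) The polygon is oriented by the pre-branching. A branching induces this orientation on a triangle exactly when the long edge is the only edge running against it. Thus each diagonal is long in exactly one of its two triangles, and exactly one side of the polygon is long. The branching is then the order of the vertices from one end of this {\it long side} to the other. Conversely, such an order branches every triangulation of the polygon and every flip.
\cvd

For twisted branchings we take this description, applied equivariantly in $\tilde T$, as the definition of the non ambiguous transits.

\begin{lem}\label{taut}
If $T$ has weights, the faces around each edge $e$ form two intervals, those in which $e$ is long and those in which it is short. The angle sum at $e$ is $2\pi$.
\end{lem}

\Dim The type of the faces around $e$ changes exactly at the tetrahedra where $e$ is $02$ or $13$. Both types occur by (\ref{weights}), so there are at least two changes. The total number of changes is twice the number of tetrahedra. There are as many edges as tetrahedra, because $\chi(M)=0$.
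\cvd

\subsection{Flows}
We use the topological notion of pseudo-Anosov flow \cite{BM}. The flow preserves two transverse foliations, with prong singularities along finitely many closed orbits. Up to reparametrization, two orbits in a stable leaf are forward asymptotic, and two distinct orbits in a local stable leaf separate by a definite distance in the past. The same holds for unstable leaves with time reversed. For transitive flows this agrees with the smooth notion up to orbit equivalence \cite{Sh, AT}. We use the following facts, for which \cite{BM} is a general reference.

\begin{enumerate}
\item[(F1)] The orbit space $\Oo$ of the flow lifted to $\tilde Y$ is a plane with two transverse singular foliations \cite{Ba, FM}. A leaf has non trivial stabilizer exactly when it contains a periodic point. This point is then unique, and the stabilizer is generated by a contraction of the leaf.
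\item[(F2)] A flow is transitive if and only if every point is non wandering (see also \cite{BBM}). In that case every leaf is dense in $Y$, and so is the set of points with dense backward orbit.
\item[(F3)] A $\pi_1(Y)$-equivariant homeomorphism between the orbit spaces of two flows, preserving the stable and the unstable foliations, is induced by an orbit equivalence. This is Barbot's theorem \cite{Ba}.
\end{enumerate}

Fix a flow $\varphi$ representing an element of $\Ff(Y,\Gamma)$. Call {\it punctures} the points of $\Oo$ coming from $\Gamma$, and let $\Pp$ be the universal cover of their complement. It is a plane with two non singular foliations, on which $G$ acts. We regard the lifted punctures as ideal points of $\Pp$. Stable leaves are drawn vertically and oriented upwards. Each has at most one end at a puncture. A stable leaf is {\it free} if its stabilizer in $G$ is trivial. All but countably many are free.

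The interior of $M$ is covered by $\Pp\times\R$, so $M$ is Haken. By Waldhausen's theorem \cite{Wa}, an orientation preserving homeomorphism of $M$ that is homotopic to the identity is isotopic to it. In particular, $T$ is determined up to isotopy by the $G$-complex $\tilde T$.

\section{Triangulations carried by a flow}\label{layer}

A {\it slit leaf} is an unstable leaf of $\Pp$ that ends at a puncture. By (F2) the slit leaves are dense. The {\it vertices} of a stable leaf $\lambda$ are its intersections with the slit leaves, together with its puncture if it has one. A {\it chord} is a segment of $\lambda$ between two vertices. Two chords {\it cross} if their interiors meet and neither contains the other. We picture $\lambda$ as a disk with its vertices on the boundary and its chords as diagonals.

A {\it subdivision} of $\lambda$ is a family of non crossing chords with the following properties. Each chord is the union of finitely many maximal smaller ones, with which it bounds a {\it polygon}. Every vertex belongs to a polygon. Any two polygons are joined by a finite chain of adjacent ones.

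A {\it rectangle} is a compact product foliated region whose horizontal sides consist of vertices and which has no puncture elsewhere. Its vertical segments are {\it parallel} chords. Parallel polygons are defined accordingly.

\begin{defi}{\rm A {\it layering} of $(\varphi,\Gamma)$ is a $G$-invariant subdivision of all the stable leaves into triangles and quadrilaterals. Modulo $G$ there must be finitely many quadrilaterals and finitely many maximal parallel families of triangles. Each quadrilateral must be a {\it flip}: its parallel copies are cut by one diagonal on its left and by the other on its right.}
\end{defi}

A layering defines a $G$-complex $\tilde T$, with one tetrahedron for each flip, one face for each maximal family of triangles, and one edge $e$ for each maximal family $Q_e$ of chords. The order along the leaves gives a twisted branching.

We call the layering {\it cellular} if no family $Q_e$ is invariant under a non trivial element of $G$, so that each closes up to a rectangle. An invariant family can be broken by inserting a flip and its inverse near a free leaf. Two such insertions have a common refinement by $0\to 2$ transits. Moreover, the flips involved in a transit can be slid into an arbitrarily thin family of leaves, and the insertions can be made away from it. So every layering has a well defined class of cellular ones, and transits between layerings give transits between cellular layerings. We use this without further mention.

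\begin{prop}\label{exist}
The pair $(\varphi,\Gamma)$ has cellular layerings. They define flow triangulations of $(Y,\Gamma)$, and any two are connected by non ambiguous transits through cellular layerings.
\end{prop}

The proof occupies the rest of this section.

\subsection{Wall systems}
A {\it wall} is a rectangle whose vertical sides lie in free leaves. Its chords are its vertical segments other than these two sides. A {\it wall system} is a $G$-invariant set of walls, finite modulo $G$, whose chords subdivide every stable leaf. We require the polygons to form finitely many parallel families modulo $G$. A polygon is {\it exceptional} if one of its sides or diagonals is a vertical side of a wall.

Cutting a wall along a free leaf removes one chord from that leaf and gives a wall system again. So does narrowing the walls slightly. Every layering contains a wall system, obtained from the $Q_e$ by narrowing them. Conversely, a slightly narrowed wall system is contained in a layering. To see this, triangulate each family of polygons. Near each exceptional polygon, join the triangulations on its left and on its right by a sequence of flips.

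\begin{lem}\label{walls}
There is a wall system such that the cellular layerings containing it define ideal triangulations of $M$.
\end{lem}

\Dim Let $U\subset Y$ be the union of the unstable leaves through $\Gamma$. It is dense. Choose finitely many disjoint product foliated rectangles $S_i\subset Y$ transverse to the flow. We ask that their horizontal sides lie in $U$, that their vertical sides lie in leaves without closed orbits, and that they meet $\Gamma$ only along horizontal sides. Take enough of them that every orbit segment of some fixed length meets one of them at a definite distance from its vertical sides.

In each component of $U\setminus\Gamma$ choose a closed staircase curve cutting off a backward invariant annulus that ends on $\Gamma$. The curve is made of arcs transverse to the flow and disjoint from the $S_i$, and of orbit segments in stable leaves without closed orbits. Take these annuli so large that their union $A$ contains the horizontal sides of all the $S_i$. Then $A\cap S_i$ is a finite union of horizontal segments. Cut $S_i$ vertically through the endpoints of these segments, and then along $A$. The pieces lift to walls.

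In a stable leaf, $A$ is a union of backward rays, and each chord is a transversal arc that joins two rays and meets no other. Hence, if one orbit goes from a chord $\alpha$ to a chord $\beta$, then all of $\alpha$ flows into $\beta$. So the chords do not cross. Following the orbits back from a chord, we meet in bounded time finitely many chords, which bound a disk with it. Every ray meets some $S_i$, so every vertex occurs. Any compact transversal arc eventually flows off the rays and into a single chord, so any two polygons are joined by a finite chain. We thus have a wall system.

Cutting $Y$ along $A$ gives a copy of $M$. The chords cut it into finitely many parallel families of truncated ideal polygons. As for layered triangulations of mapping tori, we triangulate the polygons, insert a tetrahedron for each flip and collapse the parallel families. This gives an ideal triangulation of $M$.
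\cvd

\begin{lem}\label{coherence}
Two layerings containing a common wall system $\Ww$ are connected by non ambiguous transits through layerings.
\end{lem}

\Dim After narrowing the walls, no flip of either layering lies on the leaf of a vertical side. Near an exceptional polygon, both layerings are then constant and contain the vertical sides in question. Insert in the first layering a sequence of flips that keeps these sides and leads to the second triangulation, followed by the inverse sequence. These are $0\to 2$ transits.

The two layerings now agree at the ends of each family of polygons of $\Ww$. A cyclic family is first cut at a free leaf and treated there in the same way. Over each family we have two sequences of flips of a finite polygon with the same ends. The associahedron is simply connected \cite{ML}. Hence the sequences differ by commutations of disjoint flips, which do not change $\tilde T$, and by the two transits of Lemma \ref{flips}.
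\cvd

Thus every wall system has a well defined class of layerings. If no chord of $\Ww$ crosses a chord of $\Ww'$, then $\Ww\cup\Ww'$ is a wall system and the two classes agree. The general case follows by a version in families of Hatcher's surgery on arcs \cite{Ha}.

\begin{lem}\label{surgery}
All wall systems have the same class.
\end{lem}

\Dim We modify $\Ww$ until it does not cross $\Ww'$. By cutting walls and discarding repetitions, we assume at every stage that no chord belongs to two walls of $\Ww$.

A chord of $\Ww'$ lies in a finite union of polygons of $\Ww$. By compactness, each wall of $\Ww'$ is crossed by finitely many walls of $\Ww$. Cut the walls of $\Ww'$ so that each is crossed by the same walls over its whole width.

Fix a wall $w'$ of $\Ww'$, with chords $pq$. Let $w_1,\dots,w_r$ be the walls that cross it, in the order in which the diagonal $pq$ meets them starting from $p$. Let $ab$ be the chord of $w_1$ on the same leaf. Then $p,a,b$ are vertices of one polygon of $\Ww$. Over the width of $w'$, add the chords $pa$ and $pb$ and delete $ab$. Do this equivariantly.

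Distinct chords $pq$ in the translates of $w'$ give distinct chords $ab$. The new chords cross no old one, and they do not cross each other because the chords $pq$ do not. Each deleted chord is a side of a triangle $pab$ whose other two sides are kept, so the polygons remain finite. We obtain a wall system of the same class.

A chord of $\Ww'$ does not cross $pq$. Therefore it crosses at most one of $pa$ and $pb$, and only if it crossed $ab$. The chord $pq$ itself crosses neither. So the new crossings form a subset of the old ones, in the same order along each chord of $\Ww'$, and those of $w'$ with $w_1$ have disappeared.

What remains of the crossings of $w'$ with $w_2$ now comes first along $w'$. These crossings lie on finitely many walls, and on distinct chords because they descend from distinct chords. Remove them all at once by the same operation, and continue with $w_3,\dots,w_r$. Then treat the other walls of $\Ww'$, which are finite in number modulo $G$.
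\cvd

\subsection{Weights}
By the three lemmas, all cellular layerings define ideal triangulations of $M$, connected by non ambiguous transits. It remains to check Definition \ref{flowtri}.

Away from the flips, each point of a slit leaf is the middle vertex of exactly one triangle. This identifies the slit leaves with the components of the lift $\tilde X$ of $X$, and cuts $X$ into arcs $J_t$, one for each face $t$. For an edge $e$, let $\In(e)$ be the concatenation of the arcs $J_t$ with $e$ long in $t$. Define $\Out(e)$ in the same way, with $e$ short in $t$. Both parametrize the chords of $Q_e$.

The resulting homeomorphisms $\In(e)\to\Out(e)$ form a piecewise monotone map $f:X\to X$. It sends the middle vertex of a triangle to the middle vertex of the triangle on the other side of its long edge. Apart from finitely many points, each point has exactly two preimages. The next lemma is a case of Parry's constant slope theorem \cite{Pa}.

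\begin{lem}\label{parry}
There is a finite measure $\nu$ on $X$, without atoms and of full support, such that $\nu(fI)=2\nu(I)$ for every arc $I$ on which $f$ is injective.
\end{lem}

\Dim On step functions modulo finite sets, let $Lu(y)=\frac12\sum_{f(x)=y}u(x)$. This operator is positive and fixes $1$. By the Markov--Kakutani theorem it fixes a positive normalized functional $\nu$, and then $\nu(fI)=2\nu(I)$. If a one-sided germ of arc had mass $m>0$, its $n$-th image would have mass $2^nm$, which is impossible. So $\nu$ is a measure without atoms.

Let $I\subset J_t$ be an open arc, and let $Q$ be the rectangle swept out by the long edges over a lift of $I$. By (F2), every chord $\sigma$ contains a point with dense backward orbit. This point lies in the interior of translates of $Q$ of arbitrarily small height, whose chords on that leaf are contained in $\sigma$. Hence every one-sided germ in $X$ lies in some $f^n(I)$. By compactness, finitely many of these sets cover $X$ up to a finite set. Therefore $\nu(I)>0$.
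\cvd

The numbers $\ell(t)=\nu(J_t)$ satisfy (\ref{weights}). For the second condition, view $M$ as $Y$ cut along $A$, as in Lemma \ref{walls}. The line field is the trace of the stable foliation. Each annulus of $\partial M\setminus X$ contains one closed orbit, coming from $\Gamma$, and the other orbits spiral from it out to $X$. Across such an annulus the line field turns by $\pi$, in a sense given by the direction of the closed orbit. On each torus these directions agree. A meridian crosses as many annuli as there are prongs. This proves Proposition \ref{exist}.
\cvd

\section{The flow carried by a flow triangulation}\label{model}

\begin{prop}\label{realize}
Every flow triangulation of $(Y,\Gamma)$ is defined by a layering of a flow in $\Ff(Y,\Gamma)$.
\end{prop}

Fix weights $\ell$, and let $\Sigma$ be the spine dual to $T$.

\smallskip

{\bf The semiflow.} Give the edge $J_t$ of $\Sigma$ dual to $t$ the length $\ell(t)$. By Lemma \ref{taut}, the region $R_e$ dual to $e$ is a bigon with sides $\In(e)$ and $\Out(e)$. By (\ref{weights}), the second side is twice as long as the first. Write
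$$R_e=\{(s,u)\ |\ s\in\In(e),\ 0\leq u\leq {\rm dist}(s,\partial\In(e))\},$$
and identify the upper boundary with $\Out(e)$ by doubling lengths. The fields $\partial/\partial u$ define a continuous semiflow on $\Sigma$. It induces a map $f:X\to X$ of slope $2$.

An orbit can cross a region quickly only near a corner, where the edge is $02$ or $13$. It then enters the region of $03$ near an interior point of $\In(03)$. So, of two consecutive regions along an orbit, one takes at least a fixed time $c>0$ to cross.

\smallskip

{\bf Tiles.} Flowing the singular set forward gives an immersion $X\times[0,\infty)\to\Sigma$. Consider a component of the preimage of the interior of $R_e$. It consists of orbit segments indexed by an open subinterval of $\In(e)$. Let $\tau(s)$ be the time at which the segment of index $s$ enters $R_e$. It is the sum of the crossing times of the preceding regions. The $j$-th of these, counted backward, is locally $2^{-j}$-Lipschitz in $s$. Hence $\tau$ is $1$-Lipschitz.

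In particular $\tau$ is bounded, and so the subinterval is the whole interior of $\In(e)$. We call the closure of the component a {\it tile}. Each tile is a full copy of $R_e$, and time has uniformly bounded oscillation on the tiles.

\smallskip

{\bf The thickening.} Work in the universal cover. The past of a generic point of $R_e$ is a binary tree, whose nodes correspond to the tiles over $R_e$. Order them as follows. At a node in a face $012$, the nodes beyond $01$ come first, then the node itself, then those beyond $12$. Flips preserve this order, so it does not depend on the point. It is a countable dense order. Let $I_e$ be its completion with two endpoints, a closed interval.

For each face we have $I_{02}=I_{01}\cup I_{12}$, compatibly with the tetrahedra. So the boxes $R_e\times I_e$ glue to the usual thickening $N\cong M$ of $\Sigma$, with a cusp along $X$. The semiflow lifts to $N$ along the horizontal sheets. Every point has a backward orbit, which is unique until it reaches $X$, where it splits into two orbits in $\partial N$.

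The forward images of the fibres $I_e$ shrink uniformly. Indeed, any finite set of tiles over $R_e$ lies at bounded depth in all the trees, and the image of a deeper fibre lies between consecutive members of the set.

\smallskip

{\bf The boundary.} The orbits in $\partial N$ are tangent to the line field of Definition \ref{flowtri}. They are transverse to $X$, so $X$ consists of essential curves and $\partial N\setminus X$ consists of annuli. The orbits leave each annulus along both boundary curves.

On such an annulus the flow is injective and doubles transverse lengths at each region. Hence closed orbits are repelling, and no subannulus is invariant. By the Poincar\'e--Bendixson theorem there is exactly one closed orbit, the {\it core}, and the other orbits spiral from it to $X$. Each annulus contributes $\pm\pi$ to the turning of the line field, according to the direction of its core. So condition (2) says that all the cores on a torus have the same direction.

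\smallskip

{\bf Closing up.} This step is modelled on Fried's blow-down \cite{Fr}. On each boundary torus, take the epimorphism $H_1\to\Z$ that kills the meridian and is positive on the cores. Represent it by a map $\theta$ to $\R/\Z$ that increases strictly along the orbits. To construct a lift $\tilde\theta$, define it near the cores, give it large values on $\tilde X$, and interpolate along the orbits.

For each $x\in X$, identify the two backward orbits of $x$ so as to preserve $\tilde\theta$. In the universal cover, each closed half annulus bounded by a component $a$ of $\tilde X$ has the form
$$\{(x,r)\ |\ x\in a\cup\{\infty\},\ r\leq\tilde\theta(x)\},$$
with the core at $x=\infty$. The end $\infty$ of $a$ is the same on both sides, because the cores have the same direction. So the identification extends continuously to the cores.

Near the image of the cores, a level set of $\theta$ consists of $p$ half disks glued cyclically, and its boundary is a meridian. The quotient is therefore $Y$, with the cores mapped onto $\Gamma$. The orbits descend to those of a flow $\varphi$. The horizontal sheets and the flow saturations of the fibres descend to two transverse invariant foliations, with $p$ prongs along $\Gamma$.

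\smallskip

{\bf The dynamics.} Two orbits in a stable leaf eventually lie in a common fibre, so they are forward asymptotic. If they are distinct, two tiles pass between them. The past of the strip between them then contains a whole fibre, whose size is bounded below.

A transverse arc in a sheet is halved at each region crossed backward, with bounded time lag. When it reaches $X$, we follow one of the two sides. Forward, it is doubled until it has a definite size. The map $N\to Y$ is continuous and finite to one, so by compactness these statements hold in $Y$. Near $\Gamma$, distinct prongs move apart, and there are at least two of them. Thus $\varphi$ is pseudo-Anosov.

The map $f$ has slope $2$ and is two to one, so it preserves length. Every open subset of $N$ contains a forward image of some $J\times I_e$, with $J\subset\In(e)$ an arc. By Poincar\'e recurrence, $J$ meets $f^n(J)$ for arbitrarily large $n$. So every point is non wandering, and $\varphi$ is transitive by (F2).

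Finally, the boxes project to rectangles in $\Pp$, the tiles project into the slit leaves, and the backward trees triangulate the stable leaves. This is a layering that defines $T$.
\cvd

\section{The rigidity result}

\begin{prop}\label{rigid}
Let $T$ and $T'$ be defined by layerings of $\varphi$ and $\varphi'$. If they are connected by non ambiguous transits, then $\varphi=\varphi'$ in $\Ff(Y,\Gamma)$.
\end{prop}

The intermediate triangulations need not have weights, so we cannot follow the flow along the transits. We follow a weaker combinatorial object instead, and recover the flow from it by a shadowing argument.

\subsection{Labellings}
For any twisted branched triangulation, let $\Uu$ be the set of components of $\tilde X$. Let $[t]\in\Uu$ be the component that crosses the face $t$ at its middle vertex. A {\it labelling} assigns a subset $D(e)\subset\Uu$ to each edge of $\tilde T$ so that, for every face $t=012$,
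\begin{equation}\label{label}
D(02)=D(01)\sqcup\{[t]\}\sqcup D(12).
\end{equation}
We write $a<b$ if, for some face, $a$ and $b$ lie in different terms on the right hand side, with $a$ in the earlier one.

Consider the ordered polygon $0,\dots,n$ of a transit. In each triangulation of it, each vertex $0<k<n$ is the middle vertex of one triangle. The component $a_k$ through it is unchanged by flips. So the sets $\Uu$ on the two sides of the transit are canonically identified. On both sides, (\ref{label}) is equivalent on the polygon to
$$D(ij)=\bigsqcup_{i\leq k<j}D(k,k+1)\ \sqcup\ \{a_k\ |\ i<k<j\}.$$
Hence labellings on the two sides correspond bijectively. The correspondence preserves inclusions between labellings and the relation $<$.

For a layering of $\varphi$, let $D_\varphi(e)$ be the set of slit leaves that cross $Q_e$. This is a labelling, and $a<b$ means that some stable leaf meets $a$ and then $b$. Every labelling contains $D_\varphi$. Indeed, if $a\in D_\varphi(e)$, then descending from a generic chord of $Q_e$ through the triangles of its leaf we reach a face $t$ with $[t]=a$.

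Transporting $D_\varphi$ to $T'$ therefore gives a labelling that contains $D_{\varphi'}$. By symmetry it equals $D_{\varphi'}$. We write $D$ for both.

\subsection{Comparing the slit leaves}
Fix $a\in\Uu$. Let $\Gg_a$ be the graph whose vertices are the edges $e$ of $\tilde T$ with $a\in D(e)$. Two of them are adjacent if they are a short edge and the long edge of one face. Let $d(e)$ be the distance from $e$ to the set of long edges of the faces $t$ with $[t]=a$. Put $\pi(e)=a\cap Q_e$. Adjacent vertices have intersecting intervals $\pi(e)$. Define $\Gg'_a$, $d'$ and $\pi'$ in the same way for $T'$, and write $a'$ for the corresponding slit leaf of $\varphi'$. Below, $C$ and $\varepsilon$ denote positive constants that may change from line to line.

Measure lengths on $a$ and $a'$ by Lemma \ref{parry}. With these weights, $\Gg_a$ is the adjacency graph of the tiles of $a\times[0,\infty)$ from Section \ref{model}. The points of $\pi(e)$ cross at least $d(e)$ regions before they reach $R_e$, so
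\begin{equation}\label{small}
\nu(\pi(e))\leq C\,2^{-d(e)}.
\end{equation}

For $x\in a$, let $e_0,e_1,\dots$ be the increasing chain of edges whose chords contain $x$ in their interior. If the leaf of $x$ contains flips, we take the limit chain from either side. The two chains share infinitely many terms. The time at the tile of $e_n$ is at least $cn/2-C$. It is also at most $C(d(e_n)+1)$, because time has bounded oscillation on the tiles. Hence
\begin{equation}\label{depth}
\varepsilon n-C\ \leq\ d(e_n)\ \leq\ n.
\end{equation}

Along one transit, send each surviving edge to itself, choosing either copy if it is doubled. Send each disappearing edge to the long side of its polygon. Within the polygon, every edge whose label contains $a$ is joined to the long side by at most three steps in the graph. Composing these maps along the transits, we get an equivariant map $\kappa$ from the edges of $\tilde T$ to those of $\tilde T'$, with $D(e)\subset D(\kappa e)$.

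The map $\kappa$ restricts to a quasi-isometry $\Gg_a\to\Gg_a'$, with a quasi-inverse $\kappa'$ defined in the same way. Both preserve the sets $\{d=0\}$ up to bounded distance, so $d'(\kappa e)\geq\varepsilon d(e)-C$.

By (\ref{small}) and (\ref{depth}), the intervals $\pi'(\kappa e_n)$ have exponentially small lengths, and consecutive ones are exponentially close. They converge to a point $h(x)\in a'$. Summing the tail of the series gives
\begin{equation}\label{shadow}
{\rm dist}\big(h(x),\pi'(\kappa e)\big)\leq C\,2^{-\varepsilon d(e)}\qquad\text{whenever } x\in\pi(e).
\end{equation}
Every $x$ is interior to $\pi(e)$ for edges $e$ with $d(e)$ arbitrarily large, so $h$ is continuous.

Define $h':a'\to a$ symmetrically, and choose $y_n\in\pi'(\kappa e_n)$. Then $y_n\to h(x)$. By (\ref{shadow}) for $h'$, the point $h'(y_n)$ is close to $\pi(\kappa'\kappa e_n)$, and these intervals converge to $x$. So $h'h={\rm id}$, and likewise $hh'={\rm id}$. We have obtained equivariant homeomorphisms $h:a\to a'$ for all $a\in\Uu$.

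\subsection{Proof of Proposition \ref{rigid}}
For $a,b\in\Uu$, the points of $a$ whose stable leaf meets $b$ form an open interval $J(a,b)$. Let $x\in J(a,b)$, and let $y\in b$ lie on the same leaf. The chains of $x$ and $y$ eventually coincide, so $a,b\in D(\kappa e_n)$ for large $n$. Thus $h(x)$ and $h(y)$ are limits of points of $a'$ and $b'$ that lie on common stable leaves.

It follows that $h(J(a,b))$ lies in the closure of $J(a',b')$. Since $h$ is a homeomorphism, it lies in $J(a',b')$ itself. By continuity of the holonomy, $h(x)$ and $h(y)$ lie on the same stable leaf. The same argument applies to $h'$, and the relation $<$ is preserved.

So $h$ maps the slit points of each stable leaf of $\Pp$ onto those of a stable leaf of $\Pp'$, preserving their order. These points are dense in the leaves, so $h$ extends to an equivariant bijection $\Pp\to\Pp'$. It matches the rectangles bounded by slit leaves, whose interiors form a basis of the topology. Hence it is a homeomorphism that preserves both foliations.

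Divide by the kernel of $G\to\pi_1(Y)$ and restore the punctures. We get an equivariant homeomorphism $\Oo\to\Oo'$, which by (F3) is induced by an orbit equivalence. This equivalence preserves $\Gamma$. It induces an inner automorphism of $G$, since $h$ is equivariant and $G$ acts faithfully on $\Pp$. By Waldhausen's theorem it is isotopic to the identity of $(Y,\Gamma)$.
\cvd

\subsection{Proof of Theorem \ref{ideal}}
By Proposition \ref{realize}, each flow triangulation comes from a layering of some flow. By Proposition \ref{rigid}, this flow depends only on the non ambiguous class. By Proposition \ref{exist}, every flow is obtained, and its layerings are connected through flow triangulations.
\cvd

\section{On the band move}

Fix $(\varphi,\Gamma)$ and a closed orbit $\gamma$ not in $\Gamma$. Let $z\in\Pp$ be a lift of $\gamma$, with stable leaf $\lambda$ and unstable leaf $u$. Let $g$ be the generator of the stabilizer of $z$ that contracts $\lambda$ and expands $u$.

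\begin{lem}\label{band}
There is a cellular layering in which the triangles of $\lambda$ whose long edge contains $z$ project to a band.
\end{lem}

\Dim Slide all the flips off $\lambda$. The triangles in question form a $g$-invariant strip. Label each of them $L$ or $U$, according to whether its middle vertex lies below or above $z$. Both letters occur.

Suppose that the strip has at least two triangles modulo $g$. We can flip on $\lambda$ the chord between two consecutive ones, by inserting that flip just to the left of $\lambda$ and its inverse just to the right. This exchanges $LU$ with $UL$, and replaces $LL$ by $L$ and $UU$ by $U$.

After finitely many steps the strip is alternating. Modulo $g$ it has two triangles if $g$ preserves the orientation of $\lambda$, and one otherwise. In the first case, insert a flip and its inverse on one interior edge, close to $\lambda$ on each side. This makes the two edges, and the two faces, distinct in $T$.
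\cvd

\begin{lem}\label{drill}
(1) The band move on the band of Lemma \ref{band} gives the triangulation of a layering of $(\varphi,\Gamma\cup\gamma)$.

(2) If a flow triangulation $T'$ is obtained from $T$ by a band move, then $T$ is a flow triangulation and determines the same flow.
\end{lem}

\Dim (1) Let $\Delta_i$, $i\in\Z$, be the triangles of the strip, with the long edge of $\Delta_{i+1}$ a short edge of $\Delta_i$. Call the other short edge of $\Delta_i$ its {\it outer} edge. We have $g\Delta_i=\Delta_{i+n}$ with $n=1$ or $2$.

Choose open intervals $J_i\subset u$ around $z$, with $\overline{J_i}\subset J_{i+1}$ and $gJ_i=J_{i+n}$. Take them so small that $\Delta_i$ persists over $\overline{J_i}$, and that the resulting families of triangles and their distinct translates are disjoint. The intervals $J_i$ exhaust $u$.

The new vertices are the points of $u$ and of its translates. For $x\in u\setminus\{z\}$, the triangles parallel to the $\Delta_i$ with $x\in J_i$ form a half infinite strip in the leaf of $x$, which shrinks to $x$. Let $\alpha\beta$ be its first chord. Replace the strip by the triangle $(\alpha,x,\beta)$ and the cones from $x$ over the outer edges. On $\lambda$, replace the whole strip by the cones from $z$ over the outer edges. Do this equivariantly.

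No chord now contains a translate of $z$ in its interior, and every new vertex occurs. So we get a layering of $(\varphi,\Gamma\cup\gamma)$. The old flips persist. There is one new flip at each endpoint of each $J_i$, in the quadrilateral spanned by $\Delta_i$ and $x$. These $2n$ tetrahedra form the cone over the doubled band. The two copies of an interior edge form a loop around $z$, which is a meridian of $\gamma$. So this is the band move.

(2) Realize $T'$ by a layering of a flow, and let $\gamma$ be the new component of the link. Its meridian meets the tangency curve twice, so $\gamma$ is a regular orbit.

All the faces at the new vertex of $T'$ are cones. Hence, at a point $x$ of a slit leaf of $\gamma$, the triangles with vertex $x$ form two infinite fans over the outer edges, joined by one triangle over an interior edge. Replace them by the corresponding half of the strip. On the two leaves that end at a lift $z$ of $\gamma$, replace the two fans by the whole strip.

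The strips obtained on the left and on the right of $z$ agree, because the meridian of $\gamma$ is the double of an interior edge. This reverses the construction in (1). It gives a layering of the same flow for the smaller link, and this layering defines $T$.
\cvd

\subsection{Proof of Theorem \ref{completed}}
Given a transitive flow, take for $\Gamma$ the singular orbits together with any closed orbit, and apply Theorem \ref{ideal}. By that theorem and Lemma \ref{drill}(2), the moves between flow triangulations preserve the flow.

Conversely, after an isotopy, let $T_0$ and $T_1$ be flow triangulations for one flow $\varphi$ and two links $\Gamma_0$ and $\Gamma_1$. Add to $\Gamma_0$ the missing components of $\Gamma_1$, one at a time. By Proposition \ref{exist} and Lemmas \ref{band} and \ref{drill}, each step is a sequence of non ambiguous transits followed by one band move. Do the same starting from $\Gamma_1$. We reach two layerings of $(\varphi,\Gamma_0\cup\Gamma_1)$, and these are connected by Proposition \ref{exist}.
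\cvd

\section{On taut structures}

\subsection{Proof of Theorem \ref{tautthm}}
By Lemma \ref{flips}(2), the number of branchings inducing a given pre-branching is invariant under non ambiguous transits. So it is enough to show that $b$ is the only branching of $T$ that induces $\omega_b$.

Let $b'$ be another one. Put $w(e)=1$ if $b$ and $b'$ differ on $e$, and $w(e)=0$ otherwise. On each face, either they agree, or they differ exactly on their two long edges. Hence $w(02)=w(01)+w(12)$ in the order of $b$. Multiplying by the weights and using (\ref{weights}), we get
$$0=\sum_t\ell(t)\big(w(01)+w(12)-w(02)\big)=\sum_e w(e)\sum_{e\ {\rm long\ in}\ t}\ell(t).$$
Every inner sum is positive, so $w=0$.

A transverse orientation of the unstable foliation is a $G$-invariant orientation of the stable leaves of $\Pp$. So it makes the branching of a layering untwisted. Suppose that two such flows give the same taut structure. The pre-branched transits lift to branched ones, and by uniqueness they connect the two branchings. Proposition \ref{rigid} then gives an equivalence of the flows, and it preserves the orientations.
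\cvd

\subsection{Proof of Corollary \ref{holo}}
Let $\varphi$ be the geodesic flow on the unit tangent bundle $Y$ of a closed oriented hyperbolic surface. Choose a non separating simple closed geodesic $c$, and let $\Gamma$ be one closed orbit whose projection misses $c$. Let $\psi$ be the Dehn twist in the fibre direction along the torus over $c$. Let $(T,b)$ be a flow triangulation for $(\varphi,\Gamma)$.

Take a closed geodesic with algebraic intersection number one with $c$, and let $\delta\in\pi_1(Y)$ represent the orbit over it. For the flow $\psi^n(\varphi)$, the only closed orbit over this free homotopy class represents $\delta\zeta^{\pm n}$, where $\zeta$ is the class of the fibre. These elements are pairwise non conjugate, because centralizers in the surface group are cyclic. So the flows $\psi^n(\varphi)$ are pairwise non isotopic.

By Theorem \ref{tautthm}, the triangulations $\psi^n(T,\omega_b)$ represent distinct taut structures. They coincide near $\partial M$. They are all induced by branchings, so by the branched connectivity theorem of \cite{Be} they are equivalent under pre-branched transits.
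\cvd

\end{document}
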